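# Sharp denoising and detection of signals obeying an unknown linear recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nemirovski asked how accurately one can estimate, from $n$ noisy samples, a solution of an unknown linear recurrence of order $s$, and whether this can be done tractably. The answer was known up to three logarithmic factors. We show that the minimax squared error has order $\sigma^2s\log(en/s)$, that its leading constant is $1$ when $s/n\to0$, and that both are attained in polynomial time. We also find the exact detection rate and the sharp detection boundary. Nothing is assumed about the separation, damping, multiplicity or amplitudes of the modes.

## 1. The problem and the results

Let $n\ge2$ and $1\le s\le n$. Let $\mathcal X_s$ be the set of $x=(x_0,\dots,x_{n-1})\in\mathbb C^n$ for which some nonzero $a\in\mathbb C^{s+1}$ satisfies
$$\sum_{j=0}^s a_jx_{t+j}=0\qquad(0\le t<n-s).$$
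This set contains all sums of $s$ complex exponentials, whether damped or growing, and their polynomially modulated limits. We observe
$$y=x+\sigma\xi,$$
where the $\xi_t$ are independent standard complex Gaussians, with $\mathbb E|\xi_t|^2=1$. Put $L=\log(en/s)$. The letters $c,C$ denote positive absolute constants, and subscripts such as $C_\varepsilon$ indicate dependence on a parameter.

### Previous results

The estimation problem goes back to Nemirovski [13]. The following bounds on $\|\hat x-x\|^2/\sigma^2$ at confidence $1-\delta$ were known, up to constants. They are collected in [14, §1].

| Source | Class | Bound |
|---|---|---|
| Tang, Bhaskar, Recht [16] | undamped, frequencies separated by $4/n$ | $s\log(en/\delta)$ |
| Harchaoui, Juditsky, Nemirovski, Ostrovskii [7] | all recurrences | $(s^2\log(e/\delta)+s\log n)\,L$ |
| Ostrovskii [14] | all recurrences | $(s\log(en)+\log(1/\delta))\log^2(es)\,L$ |

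In a related system identification model, Lee [11] obtained a bound of the form $s\log(n/\delta)\log n$ by a multiscale Hankel SVD. To my knowledge, the exact order for $\mathcal X_s$ had not been established, even without regard to computation.

For detection, Juditsky and Nemirovski [10] gave uniform-norm guarantees for undamped oscillations that are polynomial in $s$. Ostrovskii [14] gave Euclidean guarantees on the full class with polylogarithmic losses. Cai, Eldar and Li [4] found the sharp boundary for undamped sinusoids with equal amplitudes and frequencies separated by $\log^2n/n$. Their paper does not study estimation or general recurrences.

### New results

Running times count arithmetic operations and singular value decompositions (SVDs) of $n\times O(n)$ matrices.

**Theorem 1 (exact rate).** There is a deterministic polynomial-time estimator $\hat x$, which uses $O(\log n)$ SVDs and does not use $\sigma$, with the following property. For every $x\in\mathbb C^n$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
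$$\|\hat x-x\|^2\le C\operatorname{dist}(x,\mathcal X_s)^2+C\sigma^2\big(s\log(en/s)+\log(1/\delta)\big).$$
On $\mathcal X_s$ this is minimax up to an absolute constant for all $n$, $s$ and $\delta\le1/4$.

**Theorem 2 (exact constant).** For every $\varepsilon>0$ there is a randomized polynomial-time estimator $\tilde x$, using $O(n)$ SVDs, such that
$$\sup_{x\in\mathcal X_s}\mathbb E\|\tilde x-x\|^2\le\sigma^2s\big((1+\varepsilon)\log(en/s)+C_\varepsilon\big).$$
As $s/n\to0$, the minimax risk over $\mathcal X_s$ is $(1+o(1))\,\sigma^2s\log(n/s)$.

**Theorem 3 (detection).** Consider testing $x=0$ against $\{x\in\mathcal X_s:\|x\|\ge\varrho\}$, with $\sigma$ known.

(a) Fix $\delta\in(0,1/4]$. The smallest $\varrho^2$ for which both error probabilities can be made at most $\delta$ is
$$\sigma^2s\log(1+\sqrt n/s),$$
up to factors depending only on $\delta$. A test running in time $O(n\log n)$ attains this rate.

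(b) Let $s=\lfloor n^{1-\beta}\rfloor$ with $\beta\in(1/2,1)$, and let $\varrho^2=r\sigma^2s\log n$. Put
$$\rho^*(\beta)=\begin{cases}\beta-\frac12,&\beta\le\frac34,\\ (1-\sqrt{1-\beta})^2,&\beta>\frac34.\end{cases}$$
If $r>\rho^*(\beta)$, a polynomial-time higher criticism test that does not depend on $\beta$ or $r$ has worst-case total error tending to $0$. If $r<\rho^*(\beta)$, the minimax total error tends to $1$.

### The lower bounds

The upper bounds are the new part. The set $\mathcal X_s$ contains every vector whose unitary discrete Fourier transform is $s$-sparse. Restricting to real transforms gives the real sparse sequence model with noise variance $\sigma^2/2$. The matching lower bounds are therefore the following known results.

* For $\delta\le1/4$, the minimax $(1-\delta)$-quantile of the squared error over $s$-sparse vectors is at least $c\sigma^2(sL+\log(1/\delta))$; see [14, §1].
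* With real noise variance $\nu^2$, the minimax risk over $s$-sparse vectors is $(2+o(1))\nu^2s\log(n/s)$ as $s/n\to0$ [9, Ch. 8].
* Testing against $s$-sparse vectors with both errors at most $1/4$ requires $\varrho^2\ge c\sigma^2s\log(1+\sqrt n/s)$ [1].
* All tests are asymptotically powerless against $s$ on-grid sinusoids, each of energy $r\sigma^2\log n$, when $r<\rho^*(\beta)$ [4, Theorem 2.2 with $\gamma=0$]. This boundary originates in [8, 6].

### The method

The key idea of Cai, Eldar and Li [4] is that off-grid frequencies need not be located. One proves that the signal produces $s$ full-strength peaks in a fixed, slightly redundant periodogram. One then applies methods for sparse sequences, and the redundancy costs nothing to first order.

Their proof of the peak property needs separation. We prove such a property for all of $\mathcal X_s$, using a multiscale periodogram and the rank of a weighted Hankel matrix. Overlapping local sums of ordinates take the place of oversampling. We also prove the property for the *error of a computable approximation* to $x$, which is what makes it useful for estimation.

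The approximation step descends from Cadzow [2] and Lee [11]. Lee truncates each scale separately, while we truncate all scales together. Proposition 5 is a finite-interval, perturbative relative of the Bernstein inequalities for rational functions due to Peller and Pekarskii; see [15]. We also use block thresholding [3] and higher criticism [6].

### Notation and classical tools

Write $\mathrm e(a)=\exp(2\pi\mathrm ia)$, and let $|a|_{\mathbb T}$ be the distance from $a$ to $\mathbb Z$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_q}$ are the operator, Frobenius and Schatten norms, and $[M]_k$ is a rank-$k$ SVD truncation. For vectors, $H_k$ keeps the $k$ entries of largest modulus (all entries if $k\ge n$), and $\|\theta\|_{(k)}=\|H_k\theta\|$.

We use three classical inequalities, with normalized measure on the circle.

* **M. Riesz** [17, Ch. VII]. Restricting a Fourier series to an interval of frequencies has norm at most $C$ on $L^{4/3}$.
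* **Marcinkiewicz–Zygmund** [17, Ch. X, §7]. If the spectrum of $P$ lies in $\ell$ consecutive integers, then $\sum_{j<\ell}|P(j/\ell)|^{4/3}\le C\ell\|P\|_{L^{4/3}}^{4/3}$.
* **Large sieve** [12]. If $\Omega\subset\mathbb R/\mathbb Z$ is $\eta$-separated and $U$ is an interval of integers, then
$$\sum_{\omega\in\Omega}\Big|\sum_{t\in U}u_t\mathrm e(\omega t)\Big|^2\le(|U|+\eta^{-1})\sum_{t\in U}|u_t|^2.$$

## 2. A multiscale periodogram and a Hankel lift

### Blocks and cells

We measure time from each endpoint by setting $x^+_t=x_t$ and $x^-_t=x_{n-1-t}$. Side $+$ has length $m=\lceil n/2\rceil$ and side $-$ has length $m=\lfloor n/2\rfloor$. In its own time coordinate, each side is partitioned into *blocks*
$$I=[a_I,b_I)=\big[\lfloor m/2^{k+1}\rfloor,\lfloor m/2^k\rfloor\big),\qquad0\le k\le\lfloor\log_2m\rfloor.$$
We call $k$ the depth of $I$. The length $\ell_I=b_I-a_I$ satisfies
$$\ell_I-1\le a_I\le\ell_I,\qquad b_I\le2\ell_I,\qquad\ell_I\asymp n2^{-k}.\tag{1}$$
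For blocks of depths $k,k'$, put $d(I,J)=|k-k'|$ if they are on the same side, and $d(I,J)=k+k'+1$ otherwise. Then $\ell_I/\ell_J\le C2^{d(I,J)}$.

A *cell* is a pair $v=(I,\omega)$ with $\omega\in\ell_I^{-1}\mathbb Z/\mathbb Z$. For $I$ on side $\pm$, define
$$(Wx)_v=\ell_I^{-1/2}\sum_{t\in I}x_t^\pm\,\mathrm e(\pm\omega t).$$
There are $n$ cells. The map $W$ is unitary and can be computed in time $O(n\log n)$.

For an integer $R\ge1$, call $(I,\omega)$ and $(J,\omega')$ *$R$-close* if
$$d(I,J)\le R\quad\text{and}\quad|\omega-\omega'|_{\mathbb T}\le R/\min(\ell_I,\ell_J).$$
Let $N_R(v)$ be the set of cells $R$-close to $v$, and let $N_R(T)=\bigcup_{v\in T}N_R(v)$. Counting gives $|N_R(v)|\le B_R:=C4^R$. A set of cells is *$R$-separated* if no two distinct members are $R$-close.

### The lift

Let $p$ range over the integers in $[\lceil n/4\rceil-1,\lfloor n/2\rfloor]$. There are at least $n/4$ of them, and $\operatorname{Av}$ denotes the average over them.

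Define a matrix $A_p(x)$ with rows $(I,i)$, $0\le i<\ell_I$, and columns $(J,j)$, $0\le j<b_J$, by
$$A_p(x)_{(I,i),(J,j)}=(\ell_I\ell_J)^{-1/4}\,x_{i'+j'},$$
where
$$i'=\begin{cases}i,&I\text{ on side }+,\\p-i,&I\text{ on side }-,\end{cases}\qquad j'=\begin{cases}j,&J\text{ on side }+,\\n-1-p-j,&J\text{ on side }-.\end{cases}\tag{2}$$
We have $0\le i'\le p$ and $0\le j'\le n-1-p$. Thus $A_p(x)$ is obtained from the Hankel matrix $(x_{i'+j'})$ by selecting, repeating and rescaling rows and columns. For $x\in\mathcal X_s$, that Hankel matrix annihilates $(n-p-s)_+$ linearly independent shifts of the recurrence vector. Hence
$$\operatorname{rank}A_p(x)\le s\qquad(x\in\mathcal X_s).\tag{3}$$

If $I$ and $J$ are on the same side, the submatrix $A_p(x)_{IJ}$ has entries $(\ell_I\ell_J)^{-1/4}x^\pm_{i+j}$, which do not depend on $p$. Let $A(x)$ be $A_p(x)$ with the opposite-side submatrices replaced by zero. Then $\operatorname{rank}A(x)\le2s$ on $\mathcal X_s$.

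**Lemma 4.** For all $u\in\mathbb C^n$ and integers $D\ge0$,
$$\operatorname{Av}\sum_{d(I,J)=D}\|A_p(u)_{IJ}\|_F^2\le C(D+1)2^{-D/2}\|u\|^2.$$
In particular, $\|A(u)\|_F^2\le\operatorname{Av}\|A_p(u)\|_F^2\le C\|u\|^2$.

*Proof.* Suppose $I,J$ are on the same side, with lengths $\ell\le\ell'\asymp2^D\ell$ in some order. The value $u_t^\pm$ occurs in the submatrix at most $\min(t+1,2\ell)$ times, and only if $t+1\le3\ell'$. So the coefficient of $|u_t^\pm|^2$ is at most
$$C2^{-D/2}\min\{1,(t+1)/\ell\}\,\mathbf 1\{t+1\le C2^D\ell\}.$$
Each block is the deeper member of at most two such ordered pairs. By (1), the sum over these pairs is at most $C(D+1)2^{-D/2}$.

For opposite sides, $i'+j'$ is an injective function of $p$, so $\operatorname{Av}|u_{i'+j'}|^2\le4\|u\|^2/n$. The submatrix therefore contributes at most $8\sqrt{\ell_I\ell_J}\,\|u\|^2/n\le C2^{-D/2}\|u\|^2$. There are at most $2D$ such ordered pairs. ∎

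## 3. Compressibility and the exact rate

For a matrix $M$ of the same shape as $A(x)$, define $\mathcal DM\in\mathbb C^n$ by
$$(\mathcal DM)^\pm_t=\ell_I^{-1/2}\sum_{i=0}^{\ell_I-1}(M_{II})_{i,t-i}\qquad(t\in I,\ I\text{ on side }\pm).$$
The indices are valid by (1). We have $\mathcal DA(x)=x$, and Cauchy–Schwarz gives $\|\mathcal DM\|\le\|M\|_F$. Define
$$\mathcal C(w)=\mathcal D\big([A(w)]_{2s}\big).$$

**Proposition 5.** There is an absolute constant $C_0$ such that, for all $w\in\mathbb C^n$ and $x\in\mathcal X_s$, the vector $\theta=W(x-\mathcal C(w))$ satisfies
$$\|\theta\|\le C_0\|x-w\|,\qquad\|\theta\|_{4/3}\le C_0s^{1/4}\|x-w\|.\tag{4}$$
Consequently, with $K=\lceil(2C_0)^4\rceil$,
$$\|\theta-H_{Ks}\theta\|\le\tfrac12\|x-w\|.\tag{5}$$

*Proof.* We first show that
$$\|W\mathcal DM\|_{4/3}\le C\|M\|_{S_{4/3}}.\tag{6}$$
Fix a block $I$ of length $\ell$. For a matrix $X$ with $\ell$ rows, let $P_X(\omega)=\sum_{i,j}X_{ij}\mathrm e((i+j)\omega)$.

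If $X=fg^*$ with unit vectors $f,g$, then $P_X$ is a product of two functions of unit $L^2$ norm. Hence $\|P_X\|_{L^1}\le\|X\|_{S_1}$ for every $X$. Each antidiagonal has at most $\ell$ entries, so also $\|P_X\|_{L^2}\le\ell^{1/2}\|X\|_F$. Fix the singular vectors of $X$ and apply the Riesz–Thorin theorem to the linear map from the singular values to $P_X$. This gives
$$\|P_X\|_{L^{4/3}}\le\ell^{1/4}\|X\|_{S_{4/3}}.$$

Let $P^I$ be the restriction of $P_{M_{II}}$ to the frequencies $t\in I$. Then $(W\mathcal DM)_{(I,\omega)}=\ell^{-1}P^I(\pm\omega)$. By the Marcinkiewicz–Zygmund and Riesz inequalities, the $\ell_{4/3}$ norm of these $\ell$ coefficients is at most
$$C\ell^{-1}\ell^{3/4}\ell^{1/4}\|M_{II}\|_{S_{4/3}}=C\|M_{II}\|_{S_{4/3}}.$$
The block diagonal part of $M$ is obtained by multiplying row block $I$ and column block $I$ by a common random sign, independently over $I$, and averaging. Therefore $\sum_I\|M_{II}\|_{S_{4/3}}^{4/3}\le\|M\|_{S_{4/3}}^{4/3}$, which proves (6).

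Now take $M=A(x)-[A(w)]_{2s}$, so that $\theta=W\mathcal DM$. Since $\operatorname{rank}A(x)\le2s$, the Eckart–Young theorem and Lemma 4 give
$$\|M\|_F\le2\|A(x-w)\|_F\le C\|x-w\|.$$
Since $\operatorname{rank}M\le4s$, we have $\|M\|_{S_{4/3}}\le(4s)^{1/4}\|M\|_F$. This proves (4).

Finally, the $k$th largest entry of $\theta$ has modulus at most $k^{-3/4}\|\theta\|_{4/3}$. Hence $\|\theta-H_k\theta\|\le k^{-1/4}\|\theta\|_{4/3}$, which gives (5). ∎

**The estimator.** Set $k=Ks$ and $w^0=y$, and iterate
$$z^j=\mathcal C(w^j),\qquad w^{j+1}=z^j+W^*H_kW(y-z^j).$$
The output $\hat x$ is $w^j$ at $j=\lceil\log_2n\rceil$.

*Proof of Theorem 1.* For any vectors $\theta,\eta$,
$$\|H_k(\theta+\eta)-\theta\|\le\|H_k\theta-\theta\|+2\|\eta\|_{(2k)}.\tag{7}$$
To see this, call the first two norms $a$ and $b$. Since $H_k(\theta+\eta)$ is a best $k$-sparse approximation to $\theta+\eta$,
$$a^2-b^2\le2\operatorname{Re}\langle\eta,H_k(\theta+\eta)-H_k\theta\rangle\le2\|\eta\|_{(2k)}(a+b).$$

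Fix any $x'\in\mathcal X_s$ and let $\eta=W(y-x')$. Applying (7) and (5) with $\theta=W(x'-z^j)$ gives
$$\|w^{j+1}-x'\|\le\tfrac12\|w^j-x'\|+2\|\eta\|_{(2k)}.$$
The initial error is $\|\eta\|\le\sqrt n\,\|\eta\|_{(2k)}$. We obtain the deterministic bound
$$\|\hat x-x'\|\le5\|\eta\|_{(2k)}\le5\sqrt{2K}\,\|W(y-x')\|_{(s)}.\tag{8}$$

The vector $\zeta=W\xi$ is standard complex Gaussian, so each $|\zeta_v|^2$ is a unit exponential variable. With $\lambda=\log(n/s)$,
$$\mathbb E\|\zeta\|_{(s)}^2\le s\lambda+\sum_v\mathbb E(|\zeta_v|^2-\lambda)_+=s\lambda+ne^{-\lambda}=sL.\tag{9}$$
The norm $\|\cdot\|_{(s)}$ is 1-Lipschitz. By Gaussian concentration, $\|\zeta\|_{(s)}\le\sqrt{sL}+\sqrt{\log(1/\delta)}$ with probability at least $1-\delta$. Substitute $\|W(y-x')\|_{(s)}\le\|x-x'\|+\sigma\|\zeta\|_{(s)}$ in (8), use the triangle inequality, and minimize over $x'$. ∎

## 4. There are at most $(1+\varepsilon)s$ peaks

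Proposition 5 concentrates the energy on $O(s)$ cells. For sharp constants, we must show that these cells form only about $s$ groups. The first step shows that separated ordinates appear, approximately, as a diagonal compression of the lift.

**Lemma 6.** For every $\gamma>0$ there are $\kappa\in(0,1)$ and an integer $R$, both depending only on $\gamma$, and explicit matrices $F,G$ with $\|F\|\le1/\kappa$ and $\|G\|\le1$, such that
$$\operatorname{Av}\big\|F_TA_p(u)G_T-\operatorname{diag}\big((Wu)_v\big)_{v\in T}\big\|_F^2\le\gamma^2\|u\|^2$$
for every $u\in\mathbb C^n$ and every $R$-separated set $T$. Here the rows of $F$ and the columns of $G$ are indexed by cells, and the subscript $T$ selects those in $T$.

*Proof.* We will choose $\kappa$, then an integer $D$, and then $R\ge D$. Put $h_I=\lceil\kappa\ell_I\rceil$. For $v=(I,\omega)$ on side $\pm$, set
$$F_{v,(I,i)}=\frac{\sqrt{\ell_I}}{h_I}\,\mathrm e(\pm\omega i)\quad(0\le i<h_I),\qquad G_{(I,j),v}=\frac{\mathrm e(\pm\omega j)}{\sqrt{\ell_I}}\quad(j\in I).$$
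All other entries are zero. Orthogonality of characters gives $\|F\|=\max_I\ell_I/h_I\le1/\kappa$ and $\|G\|=1$. Let $M=F_TA_p(u)G_T$. Note that the frequencies of the cells of $T$ in one block $I$ are $R/\ell_I$-separated.

*Diagonal entries.* We have
$$M_{vv}=\frac1{h_I}\sum_{i<h_I}\ell_I^{-1/2}\sum_{t\in I+i}u_t^\pm\,\mathrm e(\pm\omega t).$$
The sum over $I+i$ differs from the sum over $I$ by sums over two intervals of length $i<\kappa\ell_I$. All times in these intervals satisfy $\ell_I\le t+1\le3\ell_I$. By (1), each time satisfies this condition for $O(1)$ blocks. The large sieve and Jensen's inequality give
$$\sum_{v\in T}|M_{vv}-(Wu)_v|^2\le C(\kappa+1/R)\|u\|^2.\tag{10}$$

*Distant blocks.* The matrices $F$ and $G$ are block diagonal. By Lemma 4, the entries with $d(I,J)>D$ contribute on average at most
$$C\kappa^{-2}(D+1)2^{-D/2}\|u\|^2.\tag{11}$$

*Off-diagonal entries in nearby blocks.* Fix $p$ and blocks with $d(I,J)\le D$. Write $\ell=\ell_I$, so that $\ell_J\asymp_D\ell$. Distinct cells $v=(I,\omega)$ and $v'=(J,\omega')$ of $T$ satisfy $|\omega-\omega'|_{\mathbb T}>R/\min(\ell_I,\ell_J)$. In the coordinates (2),
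$$|M_{vv'}|\le C_D\kappa^{-1}\ell^{-3/2}|\Sigma|,\qquad\Sigma=\sum_{i'\in U}\sum_{j'\in V}u_{i'+j'}\,\mathrm e(\omega i'+\omega'j').$$
Here the intervals $U$ and $V$ are the images of $[0,h_I)$ and $J$ under (2).

Both $\mathrm e(\omega)\Sigma$ and $\mathrm e(\omega')\Sigma$ are sums of $u_{i'+j'-1}\mathrm e(\omega i'+\omega'j')$. The first runs over $(U+1)\times V$ and the second over $U\times(V+1)$. In their difference, only two horizontal and two vertical segments survive. Since $|\mathrm e(\omega)-\mathrm e(\omega')|\ge4|\omega-\omega'|_{\mathbb T}$, we get
$$|\Sigma|\le\frac{|P_1(\omega)|+|P_2(\omega)|+|P_3(\omega')|+|P_4(\omega')|}{4|\omega-\omega'|_{\mathbb T}}.$$
Each $P_\nu(\alpha)$ is the sum of $u_t\mathrm e(\alpha t)$ over a subinterval of $U+V$ that does not depend on $\omega$ or $\omega'$.

By separation, the sum of $|\omega-\omega'|_{\mathbb T}^{-2}$ over either frequency, with the other fixed, is at most $C_D\ell^2/R^2$. By the large sieve, the sum of $|P_\nu|^2$ over the frequencies of either block is at most $C_D\ell\|u_{U+V}\|^2$. So the pair $(I,J)$ contributes at most $C_D\kappa^{-2}R^{-2}\|u_{U+V}\|^2$.

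For same-side pairs, the times in $U+V$, measured from that side, satisfy $\ell_J\le t+1\le C_D\ell_J$. Each time is therefore counted $O_D(1)$ times. There are only $O_D(1)$ opposite-side pairs. The total contribution is at most
$$C_D\kappa^{-2}R^{-2}\|u\|^2.\tag{12}$$

Choosing $\kappa$ small, then $D$ large, and then $R$ large makes the sum of (10)–(12) at most $\gamma^2\|u\|^2$. ∎

**Proposition 7.** For every $\varepsilon\in(0,1)$ there is an integer $R=R(\varepsilon)$ with the following property. From any $w\in\mathbb C^n$ one can compute in polynomial time, using $O(n)$ SVDs, a set $S$ of at most $C_\varepsilon s$ cells. For every $x\in\mathcal X_s$ there is then a set $T$ of at most $(1+\varepsilon)s$ cells such that $\theta=W(x-\mathcal C(w))$ satisfies
$$\big\|\theta_{(S\cup N_R(T))^c}\big\|\le\varepsilon\|x-w\|.\tag{13}$$
If $w=0$, then $\mathcal C(w)=0$ and $S=\varnothing$.

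*Proof.* The parameter $\gamma$ and the integer $K_1$ will be fixed at the end, in terms of $\varepsilon$ only. Take $\kappa,R,F,G$ from Lemma 6.

*Construction of $S$.* Put $z=\mathcal C(w)$. Let $\Pi_p$ be the orthogonal projector onto the range of $[A_p(z)]_s$, and let $E_p=(\mathrm{Id}-\Pi_p)A_p(z)$. With $F_v$ denoting row $v$ of $F$, define
$$\lambda_v=\operatorname{Av}\|F_v\Pi_p\|^2,\qquad\mu_v=\operatorname{Av}\|F_vE_p\|^2.$$
For each of these two scores, take the $K_1s$ cells with the largest positive values, or all cells with positive values if there are fewer. Let $S$ be the union of the two sets. It is empty when $w=0$.

Now fix $x\in\mathcal X_s$, and put $u=x-z$ and $\Delta=\|x-w\|$. If $\Delta=0$, then $\theta=0$ by (4), so assume $\Delta>0$. By (4) and Lemma 4, $\operatorname{Av}\|A_p(u)\|_F^2\le C\Delta^2$. By (3) and Eckart–Young, $\|E_p\|_F\le\|A_p(u)\|_F$. Hence $\sum_v\lambda_v\le s/\kappa^2$ and $\sum_v\mu_v\le C\Delta^2/\kappa^2$, so
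$$\lambda_v\le\frac1{\kappa^2K_1},\qquad\mu_v\le\frac{C\Delta^2}{\kappa^2K_1s}\qquad(v\notin S).\tag{14}$$

*Construction of $T$.* Let $\tau=\varepsilon^3/C_0^2$, and call $v$ *heavy* if $|\theta_v|\ge\tau\Delta/\sqrt s$. By (4), the other cells have total energy at most
$$(\tau\Delta/\sqrt s)^{2/3}\,\|\theta\|_{4/3}^{4/3}\le\varepsilon^2\Delta^2.$$
Also by (4), there are at most $Qs$ heavy cells, where $Q=C_0^2/\tau^2$. Let $T$ be a maximal $R$-separated set of heavy cells outside $S$. Every heavy cell lies in $S\cup N_R(T)$, so (13) holds.

*The size of $T$.* We have
$$A_p(u)=(\mathrm{Id}-\Pi_p)A_p(x)+\Pi_pA_p(u)-E_p,$$
and the first term on the right has rank at most $s$. Thus $\Theta=\operatorname{diag}(\theta_v)_{v\in T}$ differs from a matrix of rank at most $s$ by
$$\big(\Theta-F_TA_p(u)G_T\big)+F_T\Pi_pA_p(u)G_T-F_TE_pG_T.$$
All singular values of $\Theta$ are at least $\tau\Delta/\sqrt s$. By Mirsky's theorem, the $S_1$ norm of this difference is at least $(|T|-s)\tau\Delta/\sqrt s$.

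Bound the first and third terms using $\|X\|_{S_1}\le\sqrt{|T|}\,\|X\|_F$. Bound the second by $\|F_T\Pi_p\|_F\|A_p(u)\|_F$. Averaging over $p$, and using Cauchy–Schwarz, Lemma 6 and (14), we obtain
$$\begin{aligned}(|T|-s)\frac{\tau\Delta}{\sqrt s}&\le C\gamma\Delta\sqrt{|T|}+C\Delta\Big(\sum_{v\in T}\lambda_v\Big)^{1/2}+\sqrt{|T|}\Big(\sum_{v\in T}\mu_v\Big)^{1/2}\\&\le C\Delta\sqrt s\,\Big(\gamma\sqrt Q+\frac{\sqrt Q+Q}{\kappa\sqrt{K_1}}\Big).\end{aligned}$$
The numbers $\tau$ and $Q$ depend only on $\varepsilon$. Choose $\gamma$ small, which fixes $\kappa$ and $R$, and then choose $K_1$ large. This gives $|T|-s\le\varepsilon s$. ∎

## 5. Proof of Theorem 2

Take $\sigma=1$ and $\varepsilon\in(0,1)$. We use the standard device of splitting Gaussian noise. Draw an independent copy $\xi'$ of $\xi$, and set
$$y'=y+\varepsilon^{-1/2}\xi',\qquad y''=y-\varepsilon^{1/2}\xi'.$$
These are independent observations of $x$, with noise variances $1+1/\varepsilon$ and $\nu^2=1+\varepsilon$.

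Let $w$ be the estimator of Theorem 1 applied to $y'$, and put $\Delta=\|x-w\|$. By (8) and (9),
$$\mathbb E\Delta^2\le CsL/\varepsilon.\tag{15}$$
Let $z=\mathcal C(w)$, and take $R,S,T$ from Proposition 7. The set $T$ is used only in the analysis. Write $N=N_R$ and $B=B_R$. Conditionally on $y'$,
$$Y:=W(y''-z)/\nu=\theta+\zeta,\qquad\theta:=W(x-z)/\nu,$$
where $\zeta$ is standard complex Gaussian.

*Select* a cell $v$ if $\|Y_{N(v)}\|>(1+2\varepsilon)\sqrt L$. Define
$$\hat S=S\cup\bigcup_{v\text{ selected}}N(v),\qquad\tilde x=z+\nu W^*(Y\mathbf 1_{\hat S}).$$
Then $\|\tilde x-x\|^2=\nu^2\big(\|\theta_{\hat S^c}\|^2+\|\zeta_{\hat S}\|^2\big)$. Let $\mathbb E'$ denote expectation given $y'$.

*Omitted signal.* If $v\in T$ is not selected, then $\|\theta_{N(v)}\|\le(1+2\varepsilon)\sqrt L+\|\zeta_{N(v)}\|$. Using (13) and $\mathbb E'\|\zeta_{N(v)}\|^2\le B$, we get
$$\begin{aligned}\mathbb E'\|\theta_{\hat S^c}\|^2&\le\varepsilon^2\Delta^2+(1+\varepsilon)s\big((1+2\varepsilon)\sqrt L+\sqrt B\big)^2\\&\le\varepsilon^2\Delta^2+(1+C\varepsilon)sL+C_\varepsilon s.\end{aligned}$$

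*Retained noise.* The set $S$ contributes at most $C_\varepsilon s$. Since $\sum_v\|\theta_{N(v)}\|^2\le BC_0^2\Delta^2$, at most $C_\varepsilon\Delta^2/L$ cells satisfy $\|\theta_{N(v)}\|>\varepsilon\sqrt L$. Each of them contributes at most $B$.

Any other cell is selected only if $X=\|\zeta_{N(v)}\|^2$ exceeds $(1+\varepsilon)^2L$. The variable $X$ is a sum of at most $B$ independent unit exponentials, so
$$\mathbb E\big[X\mathbf 1\{X>(1+\varepsilon)^2L\}\big]\le e^{-L}\,\mathbb E\big[Xe^{X/(1+\varepsilon)^2}\big]\le C_\varepsilon s/n.$$
Hence $\mathbb E'\|\zeta_{\hat S}\|^2\le C_\varepsilon(s+\Delta^2/L)$.

Combining the two bounds with (15) gives
$$\mathbb E\|\tilde x-x\|^2\le(1+C\varepsilon)sL+C_\varepsilon s.$$
Rescaling $\varepsilon$ proves the stated bound. When $s/n\to0$ we have $L\to\infty$, so the lower bound in Section 1 gives the asymptotic formula. ∎

## 6. Proof of Theorem 3

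Take $\sigma=1$, and write $Y=Wy=\theta+\zeta$ with $\theta=Wx$. The variables $|Y_v|$ are independent, and by Anderson's inequality each stochastically dominates $|\zeta_v|$. So any increasing function of them stochastically dominates its version under the null.

### Part (a)

Put $\psi^2=s\log(1+\sqrt n/s)$, $\lambda=2\psi^2/s$ and $b=\min(s,\sqrt n)$. Then $ne^{-\lambda}\le b^2$ and $1\le b\le C\psi^2$. We use a thresholded quadratic statistic, in the spirit of [5]:
$$\Phi=\sum_v\big((|Y_v|^2-\lambda)_+-e^{-\lambda}\big).$$
Under the null it has mean zero and variance at most $2ne^{-\lambda}\le2b^2$. Rejecting when $\Phi>b\sqrt{2/\delta}$ therefore gives level $\delta$.

Under the alternative, (5) with $w=0$ gives a set $S$ with $|S|\le\min(Ks,n)\le Kb^2$ and $\|\theta_S\|^2\ge\frac34\|x\|^2$. The part of $\Phi$ outside $S$ stochastically dominates a centered variable of variance at most $2b^2$. The part on $S$ is at least
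$$\sum_{v\in S}(|Y_v|^2-1)-2K\psi^2,$$
and this sum has mean $\|\theta_S\|^2$ and variance $|S|+2\|\theta_S\|^2$. By Chebyshev's inequality, with probability at least $1-\delta$,
$$\Phi\ge\tfrac34\|x\|^2-2K\psi^2-C\delta^{-1/2}(b+\|x\|).$$
This exceeds the threshold once $\|x\|^2\ge C_\delta\psi^2$. ∎

### Part (b)

*The test.* For large $n$, let $R_n=\lceil\frac14\log_2\log n\rceil$, $N=N_{R_n}$ and $B=B_{R_n}=O(\sqrt{\log n})$. Define
$$Z(t)=\#\{v:\|Y_{N(v)}\|^2>t\},\qquad m(t)=\mathbb E_0Z(t).$$
Reject if
$$\max_{t=1,\dots,\lceil2\log n\rceil}\frac{Z(t)-m(t)}{\sqrt{m(t)}}>B\log n.$$

*The null.* The gamma tail formula gives
$$e^{-t}\le\mathbb P_0\big(\|Y_{N(v)}\|^2>t\big)\le(1+t)^Be^{-t}=n^{o(1)}e^{-t}$$
on this range of $t$. Thus $m(t)=n^{1+o(1)}e^{-t}$.

Each neighborhood meets at most $B^2$ neighborhoods. Hence the sum of any subset of the indicators defining $Z(t)$ has null variance at most $B^2m(t)$. By Chebyshev's inequality and a union bound, the level is $O(1/\log n)$.

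*The alternative.* All estimates below are uniform in $x$. Fix $r'$ with $\rho^*(\beta)<r'<\min(r,1)$. Choose $\varepsilon$ so that
$$c_1:=(1-\varepsilon^2)r-(1+\varepsilon)r'>0.$$
For large $n$ we have $R_n\ge R(\varepsilon)$. Apply Proposition 7 with $w=0$, and partition $N(T)$ into disjoint sets $\Gamma_v\subset N(v)$, $v\in T$. Then
$$|T|\le(1+\varepsilon)s,\qquad\sum_{v\in T}\|\theta_{\Gamma_v}\|^2\ge(1-\varepsilon^2)rs\log n.$$
Whenever $\theta_{\Gamma_v}\ne0$, projecting on its direction gives
$$\|Y_{N(v)}\|\ge\|\theta_{\Gamma_v}\|+g_v,$$
where the $g_v$ are independent centered real Gaussians of variance $1/2$.

Suppose first that some $\Gamma_v$ has energy at least $3\log n$. At $t=\lceil2\log n\rceil$ we then have $Z(t)\ge1$ with probability tending to one, while $m(t)=n^{-1+o(1)}$. So the test rejects.

Otherwise the set $T'=\{v\in T:\|\theta_{\Gamma_v}\|^2\ge r'\log n\}$ has at least $c_1s/3$ elements. Put
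$$q=\min(4r',1),\qquad t=\lceil q\log n\rceil,\qquad\chi=1-\beta-(\sqrt q-\sqrt{r'})^2.$$
We claim that $\chi>(1-q)/2\ge0$.

* If $r'\le1/4$, then $\beta<3/4$, and the claim reads $r'>\beta-1/2$, which holds.
* If $r'>1/4$, the claim reads $\sqrt{r'}>1-\sqrt{1-\beta}$. This holds by assumption when $\beta\ge3/4$. When $\beta<3/4$, the right side is below $1/2$.

Each event $\{g_v>\sqrt t-\sqrt{r'\log n}\}$ has probability $n^{-(\sqrt q-\sqrt{r'})^2+o(1)}$. By independence, the cells of $T'$ contribute at least $n^{\chi-o(1)}$ to $Z(t)$ with probability tending to one.

By stochastic domination and the null variance bound, the other cells contribute, with probability tending to one, at least
$$m(t)-|T'|n^{-q+o(1)}-B\log n\,\sqrt{m(t)}\ \ge\ m(t)-n^{(1-q)/2+o(1)}.$$
Here we used $1-\beta-q<(1-q)/2$. Therefore $Z(t)-m(t)\ge n^{\chi-o(1)}$. This exceeds $B\log n\,\sqrt{m(t)}=n^{(1-q)/2+o(1)}$, so the test rejects. ∎

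## 7. Scope

The absolute constants have not been optimized, and those produced by the proofs are large. Both estimators take $s$ as input, and the estimator of Theorem 2 also takes $\sigma$. As with the filtering estimators of [7, 14], the output need not itself satisfy a recurrence of order $s$. Projecting it onto $\mathcal X_s$ preserves the rate of Theorem 1, but we do not claim that this projection can be computed efficiently.
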